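\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Fibers of Gelfand-Tsetlin characters for $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny, Serganova and Zhang proved that a character of the Gelfand-Tsetlin
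subalgebra of the even part of $\gl(m|n)$ occurs in finitely many irreducible
modules. We treat the Gelfand-Tsetlin subalgebra $\Gamma$ of $\gl(m|n)$ itself,
for an arbitrary flag. We show that $\Gamma$ is finitely generated, that each of
its characters occurs in an irreducible module, and that the multiplicities of a
character of atypicality $r$ in all irreducible modules add up to at most
$2^{mn-r}\prod_{p<m}p!\prod_{q<n}q!$. This follows from a bound by a number of
tableaux, which is attained for an explicit class of characters that includes
singular and atypical ones. For the subalgebra of the even part we find the
optimal uniform bounds on the multiplicities and on their sum.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $\g=\gl(m|n)$, $m,n\geq1$, with matrix units $E_{ij}$ and
the usual grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where
$\g_0=\gl(m)\oplus\gl(n)$. Put $\ell=m+n$. Modules are considered up to change of
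parity.

Take a sequence of pairs $(p_k,q_k)$, $0\leq k\leq \ell$, going from $(0,0)$ to
$(m,n)$, in which the $k$-th step adds $1$ either to $p$ (an \emph{even} step) or
to $q$ (an \emph{odd} step). It defines a \emph{flag}
\[
\g^1\subset\g^2\subset\dots\subset\g^\ell=\g,\qquad \g^k\simeq\gl(p_k|q_k),
\]
where $\g^k$ is spanned by the $E_{ij}$ with
$i,j\in\{1,\dots,p_k\}\cup\{m+1,\dots,m+q_k\}$. The flag is \emph{standard} if
all even steps come first. The centers $Z(\g^k)$ of the algebras $U(\g^k)$
generate the \emph{Gelfand-Tsetlin subalgebra} $\Gamma\subset U(\g)$. The centers
$Z(\g^k_0)$ generate the Gelfand-Tsetlin subalgebra $\Gamma_0\subset U(\g_0)$,
which is a polynomial algebra and does not depend on the flag. We write
$\hat\Gamma$ and $\hat\Gamma_0$ for the sets of characters. For a character $\chi$
of either algebra and a module $M$, let $M(\chi)$ be the space of vectors killed
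by a power of $\ker\chi$. A \emph{Gelfand-Tsetlin module} is a finitely generated
$\g$-module with $M=\bigoplus_{\chi\in\hat\Gamma}M(\chi)$.

The main theorem of Futorny, Serganova and Zhang \cite[Theorem 1.1]{FSZ} says that
$\Gamma$ and $\Gamma_0$ define the same Gelfand-Tsetlin modules, and reduces the
classification of the irreducible ones to $\g_0$. Its part (iii) states that a
character of $\Gamma_0$ occurs in finitely many irreducible modules. It gives no
bound, and it does not treat the characters of $\Gamma$. In this paper we prove
existence and finiteness for all characters of $\Gamma$, with explicit bounds, and
we find the optimal multiplicity bounds for $\Gamma_0$.

Below, $\sum_M$ is the sum over the isomorphism classes of irreducible
Gelfand-Tsetlin modules. By \cite[Section 4]{FSZ}, these include all irreducible
modules that have an eigenvector for $\Gamma$ or $\Gamma_0$. Set
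\[
Q=\prod_{p=1}^{m-1}p!\ \prod_{q=1}^{n-1}q!.
\]
In Section~\ref{sec:tab} we define tableaux for an arbitrary flag and attach to
$\chi\in\hat\Gamma$ an explicit number of tableaux $\nu(\chi)$. We call $\chi$
\emph{separated} if the entries that belong to $\gl(p)$ and $\gl(p+1)$ never differ
by an integer, in either summand of $\g_0$. This condition does not restrict the
top row of a tableau, nor the differences inside a row.

\begin{theorem}\label{main}
Let $\Gamma$ be the Gelfand-Tsetlin subalgebra of any flag in $\gl(m|n)$.
\begin{itemize}
\item[(i)] The algebra $\Gamma$ is finitely generated. Each of its characters is
defined by at least one and by finitely many tableaux.
\item[(ii)] Let $\chi\in\hat\Gamma$ and let $r$ be the degree of atypicality of
its restriction to $Z(\g)$. Then
\[
1\ \leq\ \sum_M\dim M(\chi)\ \leq\ \nu(\chi)\ \leq\ 2^{mn-r}\,Q .
\]
In particular, $\chi$ occurs in at least one and in at most $2^{mn-r}Q$
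irreducible modules.
\item[(iii)] If $\chi$ is separated, then $\sum_M\dim M(\chi)=\nu(\chi)$.
\item[(iv)] For the standard flag there are $\chi\in\hat\Gamma$ and an irreducible
module $M$ with $\dim M(\chi)\geq 2^{mn}(m+1)^{-2n\lceil\sqrt m\,\rceil}\,Q$.
\end{itemize}
\end{theorem}

For $\gl(n)$, existence and finiteness are due to Ovsienko \cite{O1,O2}. The
multiplicity bound $1!\,2!\cdots(n-1)!$ is due to Futorny and Ovsienko \cite{FO3},
and Webster \cite{W} showed that it holds for the sum over all irreducible modules.
Its sharpness was proved in \cite{EMV,FGRZ1}, see also \cite{FGRZ2}. The irreducible
modules were classified in \cite{KTWWY}. In this theory the Gelfand-Tsetlin
subalgebra is a polynomial algebra and the enveloping algebra is free over it. For
$\gl(m|n)$ both properties fail, already when $m=n=1$ (Remark~\ref{rem:flat}).

To state the second result, let $\theta$ run over the $m\times n$ matrices with
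entries $0$ and $1$. Let $\sigma(\theta)\in\ZZ^{m+n}$ be the list of the row sums
of $\theta$ followed by its column sums. For $\lambda,\kappa\in\CC^{m+n}$ put
\begin{gather*}
a(\lambda,\kappa)=\#\{\theta\mid\lambda-\sigma(\theta)\in(S_m\times S_n)\kappa\},\\
a_{m,n}=\max_{\lambda,\kappa}a(\lambda,\kappa),\qquad
b_{m,n}=\max_\kappa\sum_{\lambda\in\CC^{m+n}/(S_m\times S_n)}a(\lambda,\kappa).
\end{gather*}

\begin{theorem}\label{main2}
For every $\chi_0\in\hat\Gamma_0$ we have
\[
\max_M\dim M(\chi_0)\leq a_{m,n}\,Q,\qquad
\sum_M\dim M(\chi_0)\leq b_{m,n}\,Q .
\]
Both bounds are attained for all $m$ and $n$. Moreover,
\[
2^{mn}\tbinom{m+n}{m}^{-2}\leq a_{m,n}\leq 2^{mn}\leq b_{m,n}\leq 2^{mn}m!\,n!.
\]
\end{theorem}

By Theorem~\ref{main}(iv), the factor $2^{mn}$ in Theorem~\ref{main}(ii) cannot be
replaced by $C^{mn}$ with $C<2$. We do not determine the exact best uniform
constant for $\Gamma$. Our optimality statements concern multiplicities and their
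sums; we do not claim that the resulting bounds on the number of modules are
optimal.

The proofs use a deformation of a given character to a generic one of the same
atypicality. The generic irreducible modules have bases of tableaux, and we reduce
lattices in them modulo the deformation parameter. For $\gl(n)$, singular modules
were obtained from lattices in a generic module in \cite{Z,RZ}. Our generic modules
extend to all flags the quasi typical modules of \cite{FSZ} with empty set of
relations. Along the way we obtain all multiplicities of the irreducible modules
that contain a separated character (Theorem~\ref{thm:sep}).

\section{Preliminaries}

\subsection{Kac modules and the center}
Write $U=U(\g)$, $U_0=U(\g_0)$ and $d=E_{11}+\dots+E_{mm}$. The Kac module of a
$\g_0$-module $N$ is
\[
K(N)=U\otimes_{U(\g_0\oplus\g_1)}N=\Lambda(\g_{-1})\otimes N,\qquad \g_1N=0 .
\]
Suppose that $d$ acts on $N$ by a scalar $d_0$. Then it acts on
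$\Lambda^j(\g_{-1})\otimes N$ by $d_0-j$. In a nonzero quotient of $K(N)$ the
$d_0$-eigenspace is the image of $N$ and generates the module. We call it the
\emph{top}. If $N$ is irreducible, then $K(N)$ has a unique irreducible quotient,
and its top is $N$; see \cite{CM}.

Let $\phi:U\to U_0$ be the projection along $\g_{-1}U+U\g_1$. An element
$z\in Z(\g^k)$ acts on any vector killed by $\g_1$ as $\phi(z)\in Z(\g_0^k)$. We
label the central character of $\g^k_0$ with highest weight
$(a_1,\dots,a_{p_k}|b_1,\dots,b_{q_k})$ by
\begin{equation}\label{coord}
x_i=a_i-i+1,\qquad y_j=j-b_j-p_k .
\end{equation}
The algebra $Z(\g^k)$ is generated by the coefficients of the quantum Berezinian
\cite{N,MR}, see \cite[Section 2.2]{FSZ}. We write it as a Laurent series
$B_k(u)=u^{p_k-q_k}+\cdots$ in $u^{-1}$, normalized so that the value of
$\phi(B_k(u))$ at \eqref{coord} is
\begin{equation}\label{ber}
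\prod_{i=1}^{p_k}(u-x_i)\Big/\prod_{j=1}^{q_k}(u-y_j).
\end{equation}

\subsection{Generic modules for $\gl(p)$}
Let $\Gamma(p)$ be the Gelfand-Tsetlin subalgebra of $U(\gl(p))$. Ovsienko's
theorem \cite{O2,FO1} states that $U(\gl(p))$ is a free right $\Gamma(p)$-module.
Hence $U_0$ is free over $\Gamma_0=\Gamma(m)\otimes\Gamma(n)$.

Let $\FF\supset\CC$ be a field of the cardinality of the continuum. Its algebraic
closure is isomorphic to $\CC$ and our algebras are defined over $\mathbb Q$, so
results quoted over $\CC$ hold over this closure. Let
$l=(l_{ki})_{1\leq i\leq k\leq p}$ be an array of elements of $\FF$ which are
algebraically independent over $\CC$. The \emph{generic module} $N(l)$ of
\cite{DFO} has an $\FF$-basis $[l+z]$, where $z$ runs over the integer arrays with
zero $p$-th row. The center $Z(\gl(k))$ acts on $[l]$ as on the highest weight
$(l_{ki}+i-1)_i$, which defines a homomorphism $\Gamma(p)\to\FF$, and
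\begin{align*}
E_{k,k+1}[l]&=-\sum_{i}\frac{\prod_j(l_{ki}-l_{k+1,j})}
{\prod_{j\neq i}(l_{ki}-l_{kj})}\,[l+\delta^{ki}],\\
E_{k+1,k}[l]&=\sum_{i}\frac{\prod_j(l_{ki}-l_{k-1,j})}
{\prod_{j\neq i}(l_{ki}-l_{kj})}\,[l-\delta^{ki}].
\end{align*}
Here $\delta^{ki}$ is the array with a single entry $1$ in position $(k,i)$. The
same formulas hold for all $[l+z]$. The next lemma collects standard properties of
these modules.

\begin{lemma}\label{lem:even}
\begin{itemize}
\item[(a)] Let $R\subset\FF$ be a $\CC$-subalgebra containing all $l_{ki}$. For
$k<p$, the module $(U(\gl(p))\otimes R)[l]$ contains the vectors
$\prod_j(l_{ki}-l_{k\pm1,j})\,[l\pm\delta^{ki}]$.
\item[(b)] The module $N(l)$ is absolutely irreducible, and $v\mapsto v[l]$
induces an isomorphism $U(\gl(p))\otimes_{\Gamma(p)}\FF\simeq N(l)$.
\item[(c)] Let $E$ be a finite dimensional weight module with weights in $\ZZ^p$.
Then $E\otimes N(l)\simeq\bigoplus_\mu N(l+\mu)^{\oplus\dim E_\mu}$, where $\mu$ is
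added to the $p$-th row.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\gamma\in Z(\gl(k))$ act on $[l]$ by $\gamma(l)=\frac12\sum_jl_{kj}^2$.
Then $\gamma(l\pm\delta^{ki})-\gamma(l\pm\delta^{kj})=\pm(l_{ki}-l_{kj})$. Now
apply $\prod_{j\neq i}\bigl(\gamma-\gamma(l\pm\delta^{kj})\bigr)$ to
$E_{k,k+1}[l]$, respectively to $E_{k+1,k}[l]$.

(b) The basis vectors have distinct characters, and each of them generates $N(l)$
by (a). This gives irreducibility and surjectivity. Write
$v[l]=\sum_zv_z(l)[l+z]$ with rational functions $v_z$. The map $v\mapsto(v_z)_z$
is injective and right $\Gamma(p)$-linear, and its image is fixed by
$G=S_1\times\dots\times S_p$, acting on both $l$ and $z$ \cite[Section 7]{FO2}. By
Galois descent, $G$-fixed vectors which are linearly independent over the fraction
field $\CC(l)^G$ of $\Gamma(p)$ remain independent over $\CC(l)$, and hence over
$\FF$. Applying this to a $\Gamma(p)$-basis of $U(\gl(p))$ we get injectivity.

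(c) By (b), homomorphisms from $N(l+\mu)$ correspond to eigenvectors of
$\Gamma(p)$, so we may assume that $\FF$ is algebraically closed. The top row $l_p$
has no integral roots. By the classification of projective functors
\cite[Theorems 3.3 and 4.1]{BG}, the functor $E\otimes-$ on modules with central
character $l_p$ is therefore $\bigoplus_\mu F_\mu^{\oplus\dim E_\mu}$, where
$F_\mu$ is an equivalence onto the modules with central character $l_p+\mu$. Thus
$F_\mu N(l)$ is irreducible. By Kostant's theorem \cite[Theorem 5.1]{K}, if a
$\gl(k)$-module has a central character, then its tensor product with $E$ is a
finite sum of modules with generalized central characters obtained by shifting by
weights of $E$. Applying this for all $k$, we find in $F_\mu N(l)$ an eigenvector of
$\Gamma(p)$ with the character of some $l+\mu+z$. By (b),
$F_\mu N(l)\simeq N(l+\mu)$.
\end{proof}

\section{Gelfand-Tsetlin tableaux}\label{sec:tab}

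\subsection{Tableaux and classes}
Fix a flag. The entries in the following definitions lie in $\CC$ or in $\FF$.

\begin{definition}
A \emph{tableau} $T$ is a sequence of rows
$(x_k|y_k)=(x_{k1},\dots,x_{kp_k}|y_{k1},\dots,y_{kq_k})$, $1\leq k\leq\ell$, such
that
\begin{equation}\label{tab}
\begin{aligned}
x_{k-1,i}&=x_{ki}-\theta_{ki},&&1\leq i\leq p_k,&&\text{if step $k$ is odd},\\
y_{k-1,i}&=y_{ki}+1-\theta_{ki},&&1\leq i\leq q_k,&&\text{if step $k$ is even},
\end{aligned}
\end{equation}
where all $\theta_{ki}\in\{0,1\}$. Put $X_k(u)=\prod_i(u-x_{ki})$ and
$Y_k(u)=\prod_j(u-y_{kj})$. We denote by $\chi_T$ the assignment
$B_k(u)\mapsto X_k(u)/Y_k(u)$, $1\leq k\leq \ell$.
\end{definition}

Theorem~\ref{thm:gamma} will show that $\chi_T$ is a character of $\Gamma$. There is
one $\theta_{ki}$ for each pair consisting of an even and an odd step, so there are
$mn$ of them.

For fixed $i\leq p$, the entries $x_{ki}$ with $p_k=p$ form a \emph{string}. They
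are congruent modulo $\ZZ$. These $p$ strings form the $p$-th \emph{$x$-family},
and $y$-families are defined in the same way. The $m$-th $x$-family and the $n$-th
$y$-family meet the top row. All other families, and their strings, are called
\emph{lower}. The group $W=\prod_{p\leq m}S_p\times\prod_{q\leq n}S_q$ permutes the
strings inside each family and preserves $\chi_T$.

The \emph{class} of $T$ consists of its top row $\lambda=(x_\ell|y_\ell)$ and of the
residues modulo $\ZZ$ of its lower strings, all taken in their given order. We write
$T\in c$ if $T$ has class $c$. For $\mu\in\ZZ^{m+n}$, the class $c+\mu$ has top row
$\lambda+\mu$ and the same residues. The set of classes does not depend on the flag.

An \emph{even tableau} $S$ is a pair of arrays $(\xi_{pi})_{i\leq p\leq m}$,
$(\eta_{qj})_{j\leq q\leq n}$. Its class consists of the top row $(\xi_m|\eta_n)$
and the residues of the other entries. Let $\chi^0_S$ be the character of $\Gamma_0$
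given by $l=\xi$ for $\gl(m)$ and by $l=1-m-\eta$ for $\gl(n)$. Then
$S\mapsto\chi^0_S$ identifies the $W$-orbits of complex even tableaux with
$\hat\Gamma_0$. By \eqref{coord} and \eqref{ber}, an eigenvector of $\Gamma_0$ with
character $\chi_S^0$ which is killed by $\g_1$ is an eigenvector of $\Gamma$ with
character $\chi_T$, where
\begin{equation}\label{topweight}
x_{ki}=\xi_{p_k,i},\qquad y_{kj}=\eta_{q_k,j}+m-p_k .
\end{equation}
This tableau $T$ has the same class as $S$, and all its $\theta_{ki}$ vanish.

\begin{lemma}\label{lem:res}
The multiset of residues modulo $\ZZ$ of each family of $T$ is determined by
$\chi_T$.
\end{lemma}

\begin{proof}
Use induction on $k$. By \eqref{tab}, one half of row $k$ has the same residues as
the corresponding half of row $k-1$. The image in $\CC/\ZZ$ (or $\FF/\ZZ$) of the
divisor of $X_k/Y_k$ then determines the residues of the other half.
\end{proof}

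A class is \emph{separated} if no string of the $p$-th $x$-family is congruent
modulo $\ZZ$ to a string of the $(p+1)$-th one, for $1\leq p<m$, and the same holds
for the $y$-families. We call $\chi_T$ separated if the class of $T$ is. This is
well defined by Lemma~\ref{lem:res}.

A class is \emph{normalized, of atypicality $r$}, if $x_{\ell i}=y_{\ell i}$ for
$i\leq r$ and $x_{\ell i}\neq y_{\ell j}$ for $i,j>r$. Thus $r$ is the number of
factors that cancel in $X_\ell/Y_\ell$, which is the degree of atypicality of the
central character. Fix a set $\cC$ of normalized representatives of the $W$-orbits
of complex classes.

\begin{definition}\label{def:nu}
A tableau in a normalized class of atypicality $r$ is \emph{reduced} if
$\theta_{\ell1}=\dots=\theta_{\ell r}=0$. Set
\[
\nu_c(\chi)=\#\{T\in c\mid T\text{ is reduced},\ \chi_T=\chi\},\qquad
\nu(\chi)=\sum_{c\in\cC}\nu_c(\chi).
\]
\end{definition}

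Two normalized classes in one orbit are conjugate by an element of $W$ which
preserves the first $r$ positions in both halves of the top row. Hence $\nu(\chi)$
does not depend on the choice of $\cC$.

\subsection{Generic modules for $\gl(m|n)$}
We say that strings over $\FF$ are independent if their entries, one from each
string, are algebraically independent over $\CC$. Let $c$ be a class whose
$x$-strings are independent and whose $y$-strings are independent. The outer tensor
product of two generic modules is then an irreducible $\g_0$-module $N(c)$ over
$\FF$, with basis $[S]$ indexed by the even tableaux $S\in c$. By
Lemma~\ref{lem:even}(c) and \eqref{coord},
\begin{equation}\label{res0}
\Lambda^j(\g_{-1})\otimes N(c)\simeq\bigoplus_{\theta}N(c-\sigma(\theta)),
\end{equation}
where $\theta$ runs over the $m\times n$ matrices with $j$ entries $1$ and all other
entries $0$. Let $L(c)$ be the irreducible quotient of $K(N(c))$.

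A normalized class of atypicality $r$ is \emph{generic} if all its strings other
than those of $y_{\ell1},\dots,y_{\ell r}$ are independent.

\begin{proposition}\label{prop:kac}
If $c$ is generic, then $K(N(c))$ has a basis $[T]$, $T\in c$, of eigenvectors of
$\Gamma$ with pairwise distinct characters $\chi_T$.
\end{proposition}

\begin{proof}
We use induction on $\ell$, allowing $m$ or $n$ to be zero. The case $\ell=1$ is
clear. The series $B_\ell(u)$ acts as required by \eqref{ber}. Put
$\g'=\g^{\ell-1}$, denote its Kac functor by $K'$, and write $N=N(c)$.

Let $\uu\subset\g_{-1}$ be spanned by the $E_{m+n,i}$, $i\leq m$, if the last step
is odd, and by the $E_{m+j,m}$, $j\leq n$, if it is even. Then
$\g_{-1}=\g'_{-1}\oplus\uu$ as a $\g'_0$-module. The space
$[\g'_1,\uu]\subset\g_0$ commutes with $\uu$, so $\g'_1$ maps
$\Lambda^j(\uu)\otimes N$ into $\Lambda^{j-1}(\uu)\otimes N$. Hence the spaces
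$\Lambda(\g'_{-1})\Lambda^{\leq j}(\uu)\otimes N$ form a finite filtration of
$K(N)$ by $\g'$-submodules, with layers $K'(\Lambda^j(\uu)\otimes N)$.

Suppose that the last step is odd. The restriction of $N$ to $\g'_0$ is a direct
sum of generic modules, one for each choice of $y_{\ell-1}$ with the prescribed
residues. The space $\uu$ is the dual of the natural $\gl(m)$-module. By
Lemma~\ref{lem:even}(c), tensoring with $\Lambda(\uu)$ replaces $x_\ell$ by all
$x_\ell-\theta$, $\theta\in\{0,1\}^m$. If the last step is even, then $x_{\ell-1}$
is chosen freely with the prescribed residues, and $\uu$ is the natural
$\gl(n)$-module. As $p_{\ell-1}=m-1$, formula \eqref{coord} shows that $y_\ell$ is
replaced by all $y_\ell+1-\theta$, $\theta\in\{0,1\}^n$.

In both cases the sum of the layers is $\bigoplus K'(N(c'))$, with one summand for
each possible row $\ell-1$ of a tableau in $c$. Each $c'$ is generic of atypicality
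$0$. By algebraic independence, the element of $Z(\g')$ with value
$\sum x_i^2-\sum y_j^2$ has distinct eigenvalues on these summands. So the
filtration splits, and we apply the induction hypothesis to each summand.
\end{proof}

The next statement is a tableau form of the Bernstein-Leites formula \cite{BL}. For
the standard flag compare \cite[Section 8]{FSZ}.

\begin{proposition}\label{prop:red}
Let $c$ be generic and $T\in c$. Then $\chi_T$ occurs in $L(c)$ if and only if $T$
is reduced.
\end{proposition}

\begin{proof}
Let $r$ be the atypicality of $c$. For $i\leq r$ let $\beta_i\in\ZZ^{m+n}$ have
entries $1$ in positions $i$ and $m+i$, and $0$ elsewhere. All classes
$c+\sum j_i\beta_i$, $j_i\in\ZZ$, are generic and have the same central character.
For tableaux in these classes the entries of row $\ell-1$ are pairwise incongruent
modulo $\ZZ$ and have prescribed residues. So the character of such a tableau
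determines its row $\ell-1$.

By \eqref{res0}, $N(c)$ is a $\g_0$-submodule of
$\g_{-1}\otimes N(c+\beta_i)\subset K(N(c+\beta_i))$. The quadratic Casimir element
of $\g$ has the form
\[
\Omega=\phi(\Omega)+2\sum_{a\leq m<b}E_{ba}E_{ab}.
\]
Since the two central characters agree, $\Omega v=\phi(\Omega)v$ for $v$ in this
submodule. Thus $\sum E_{ba}\otimes E_{ab}v=0$ in $\g_{-1}\otimes N(c+\beta_i)$,
that is, $\g_1v=0$. Therefore $L(c)$ is a subquotient of $K(N(c+\beta_i))$. If
$\chi_T$ occurs in $L(c)$, then $\chi_T=\chi_{T'}$ for some $T'\in c+\beta_i$.
Comparing rows $\ell-1$ by means of \eqref{tab}, we get
$\theta_{\ell i}(T')=\theta_{\ell i}(T)+1$. So $\theta_{\ell i}(T)=0$ for all
$i\leq r$.

Conversely, let $T$ be reduced. The character $\chi_T$ occurs in some irreducible
subquotient of $K(N(c))$. By \eqref{res0}, the $\g_1$-invariants of this subquotient
contain some $N(c')$ with $c'=c-\sigma(\theta)$, so it is $L(c')$. The top rows of
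$c$ and $c'$ give the same function \eqref{ber}. Comparing divisors in each coset
of $\ZZ$, we get $c'=c+\sum j_i\beta_i$. By the first part, $\chi_T=\chi_{T'}$ for a
reduced $T'\in c'$. The tableaux $T$ and $T'$ are both reduced and have the same row
$\ell-1$, so all $j_i$ vanish.
\end{proof}

\section{Gelfand-Tsetlin subalgebras}

In this section $c$ is a generic class of atypicality $0$.

\begin{lemma}\label{lem:faithful}
The action of $U$ on $K(N(c))$ is faithful.
\end{lemma}

\begin{proof}
The action of $U_0$ on $N(c)\simeq U_0\otimes_{\Gamma_0}\FF$ is faithful, since
$U_0$ is free over $\Gamma_0$ and $\Gamma_0\to\FF$ is injective. Let $e_\alpha$ be
the matrix units in $\g_1$, let $f_\alpha$ be their transposes, and let $e_I$, $f_I$
be the ordered monomials in them. Suppose that $\sum f_Hv_{HI}e_I\neq0$, with
$v_{HI}\in U_0$, acts by zero. Let $s$ be the least $|I|$ for which some $v_{HI}$ is
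nonzero. Acting on $f_J\otimes N(c)$ with $|J|=s$, we obtain
\[
\sum_{|I|=s}v_{HI}\,\phi(e_If_J)=0\qquad\text{for all $H$ and $J$}.
\]
The element $\phi(e_If_J)$ has degree at most $s$. Its symbol of degree $s$ is, up
to a sign depending only on $s$, the $(I,J)$ minor of the matrix
$([e_\alpha,f_\beta])$ over $S(\g_0)$. This matrix is nonsingular: modulo the
off-diagonal matrix units it is diagonal, with entries $E_{aa}+E_{bb}$,
$a\leq m<b$. So the matrix of its minors of order $s$ is nonsingular too. Taking the
symbols of highest degree in the displayed equations gives a contradiction.
\end{proof}

The complex tableaux form a disjoint union of $2^{mn}$ affine spaces, indexed by
the $\theta_{ki}$, with one coordinate for each string. Let $\cO$ be the algebra of
regular functions on this variety. It is generated by the entries $x_{ki}$, $y_{kj}$.

\begin{theorem}\label{thm:gamma}
The assignment $B_k(u)\mapsto X_k(u)/Y_k(u)$ defines an embedding
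$\Gamma\subset\cO$. The algebra $\Gamma$ is finitely generated and $\cO$ is a finite
$\Gamma$-module. Consequently, $T\mapsto\chi_T$ is a surjection onto $\hat\Gamma$
with finite fibers.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:kac} and Lemma~\ref{lem:faithful}, a polynomial in the
coefficients of the $B_k(u)$ is zero in $\Gamma$ if and only if the corresponding
element of $\cO$ vanishes at all $T\in c$. The class $c$ contains a point with
algebraically independent coordinates on each of the $2^{mn}$ components. This
proves the first assertion.

We now construct monic polynomials $F_k,G_k\in\Gamma[u]$ such that $B_k=F_k/G_k$,
and such that $X_k$ divides $F_k$ and $Y_k$ divides $G_k$ in $\cO[u]$. Start with
$F_0=G_0=1$. If step $k$ is odd, put
\[
F_k(u)=F_{k-1}(u)F_{k-1}(u-1),\qquad G_k(u)=F_k(u)B_k(u)^{-1}.
\]
By \eqref{tab}, $X_k$ divides $X_{k-1}(u)X_{k-1}(u-1)$, and hence $F_k$. The Laurent
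series $G_k$ has coefficients in $\Gamma$ and equals $(F_k/X_k)Y_k$. So it is a
monic polynomial divisible by $Y_k$. If step $k$ is even, the same argument applies
to
\[
G_k(u)=G_{k-1}(u)G_{k-1}(u+1),\qquad F_k(u)=G_k(u)B_k(u).
\]
The finitely many coefficients of the $F_k$ and $G_k$ generate $\Gamma$. The
generators of $\cO$ are roots of these polynomials, so $\cO$ is finite over
$\Gamma$. The last assertion follows by lying over.
\end{proof}

This proves Theorem~\ref{main}(i).

\begin{remark}\label{rem:flat}
For $\gl(1|1)$ we have $\Gamma=\CC[E_{11},h,z]/(z(z-h))$, where $h=E_{11}+E_{22}$
and $z=E_{21}E_{12}$. Moreover $U=\Gamma\oplus E_{12}\Gamma\oplus E_{21}\Gamma$, and
$E_{21}\Gamma\simeq\Gamma/(z)$. Since $(z)\neq(z^2)$, the algebra $U$ is not flat
over $\Gamma$. Thus Ovsienko's freeness theorem does not extend to $\gl(m|n)$.
\end{remark}

\section{Fibers of characters}

\subsection{Specialization}
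For a complex even tableau $S$ put
\[
N_S=U_0/U_0\ker\chi^0_S,\qquad K_S=K(N_S).
\]
For a class $c$ and $\chi_0\in\hat\Gamma_0$, let $n_c(\chi_0)$ be the number of even
tableaux $S\in c$ with $\chi_S^0=\chi_0$.

\begin{proposition}\label{prop:spec}
Let $c\in\cC$. For the even tableaux $S\in c$ there are quotients $V_S$ of $K_S$,
with top $N_S$ and independent of the flag, which have the following properties.
\begin{itemize}
\item[(a)] The modules $K_S$ and $V_S$ are Gelfand-Tsetlin modules, and
\[
\dim K_S(\chi)=\#\{T\in c\mid\chi_T=\chi\},\qquad \dim V_S(\chi)=\nu_c(\chi).
\]
In particular, $V_S=K_S$ if $c$ has atypicality $0$.
\item[(b)] The algebra $\Gamma_0$ acts locally finitely on $K_S$, and
\[
\dim N_S(\chi_0)=n_c(\chi_0),\qquad
\dim K_S(\chi_0)=\sum_\theta n_{c-\sigma(\theta)}(\chi_0).
\]
\item[(c)] The set of irreducible subquotients of $V_S$ depends only on $c$.
\end{itemize}
\end{proposition}

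\begin{proof}
Let $R=\CC[[t]]$, $\FF=\CC((t))$, and let $r$ be the atypicality of $c$. Assign an
element of $tR$ to each string, so that the strings of $x_{\ell i}$ and $y_{\ell i}$
get the same element for $i\leq r$, and the elements are otherwise algebraically
independent over $\CC$. For instance, use the series $e^{\alpha t}-1$ with the
$\alpha$ linearly independent over $\mathbb Q$. Adding these elements to the
strings, we pass from $T$, $S$, $c$ to $\tilde T$, $\tilde S$, $\tilde c$, and the
class $\tilde c$ is generic.

Let $\Gamma_0$ act on $R$ through $\chi^0_{\tilde S}$. By Ovsienko's theorem,
$U_0\otimes_{\Gamma_0}R$ is free over $R$. By Lemma~\ref{lem:even}(b) it is
identified with $(U_0\otimes R)[\tilde S]\subset N(\tilde c)$, and its reduction
modulo $t$ is $N_S$. Hence
\[
\cK_S=\Lambda(\g_{-1})\otimes(U_0\otimes R)[\tilde S]=(U\otimes R)[\tilde S]
\]
is a free $R$-submodule spanning $K(N(\tilde c))$, and $\cK_S/t\cK_S=K_S$. Let
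$\cL_S$ be its image in $L(\tilde c)$, and put $V_S=\cL_S/t\cL_S$. The map
$\cK_S\to\cL_S$ respects the eigenspace decomposition for $d$ and is bijective on
the top. So $V_S$ has top $N_S$.

(a) Let $\cK_S(\chi)$ be the intersection of $\cK_S$ with the $\FF$-span of the
finitely many $[\tilde T]$, $T\in c$, with $\chi_T=\chi$. We claim that
$\cK_S=\bigoplus_\chi\cK_S(\chi)$. A vector of $\cK_S$ involves finitely many
$[\tilde T]$. The image of $\Gamma\otimes R$ in the corresponding product of copies
of $R$ is a finite algebra over the complete ring $R$. So it is a product of local
rings, one for each of the distinct characters $\chi_T$. Its idempotents give the
required decomposition of the vector.

Thus $\cK_S(\chi)$ is free of rank $\#\{T\in c\mid\chi_T=\chi\}$. The module $\cL_S$
is the direct sum of the images of the $\cK_S(\chi)$. These are finitely generated
and torsion free, and by Proposition~\ref{prop:red} they have ranks $\nu_c(\chi)$.
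For $\gamma\in\Gamma$, the eigenvalues of $\gamma-\chi(\gamma)$ on $\cK_S(\chi)$ lie
in $tR$, so this operator is nilpotent modulo $t$. This proves (a).

(b) Repeat this argument for $\Gamma_0$, using \eqref{res0} in place of
Proposition~\ref{prop:kac}.

(c) We use the argument of Brauer and Nesbitt. The modules $\cL_S$ and $\cL_{S'}$ are
cyclic over $U\otimes R$ and span the same space. After rescaling $\cL_{S'}$ we have
$t^a\cL_S\subset\cL_{S'}\subset\cL_S$ for some $a$. The modules
$\cL_i=\cL_{S'}+t^i\cL_S$, $0\leq i\leq a$, lead from $\cL_S$ to $\cL_{S'}$ and
satisfy $t\cL_i\subset\cL_{i+1}\subset\cL_i$. Both $\cL_i/t\cL_i$ and
$\cL_{i+1}/t\cL_{i+1}$ have a filtration with the two layers $\cL_i/\cL_{i+1}$ and
$\cL_{i+1}/t\cL_i$. Hence they have the same irreducible subquotients.
\end{proof}

For each $c\in\cC$ choose one $S\in c$, and write $K_c=K_S$ and $V_c=V_S$.

\begin{lemma}\label{lem:class}
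For every irreducible Gelfand-Tsetlin module $M$ there is a unique class
$c=c(M)\in\cC$ such that $M$ is a quotient of $K_S$ for some $S\in c$. Moreover, $M$
is a subquotient of $V_c$.
\end{lemma}

\begin{proof}
The $\g_0$-module $M^{\g_1}$ is nonzero, and $\Gamma_0$ acts locally finitely on it
by \cite[Theorem 1.1(i)]{FSZ}. An eigenvector gives a surjection $K_S\to M$. Acting
by $W$, we may assume that the class $c$ of $S$ lies in $\cC$. The top of $M$ is a
quotient of $N_S$, so by Proposition~\ref{prop:spec}(b) its characters determine
$c$. The kernel of $K_S\to V_S$ has zero component in the top. Its image in $M$ is
therefore a proper submodule, hence zero. So $M$ is a quotient of $V_S$, and
Proposition~\ref{prop:spec}(c) applies.
\end{proof}

\begin{corollary}\label{cor:fiber}
For every $\chi\in\hat\Gamma$ we have $1\leq\sum_M\dim M(\chi)\leq\nu(\chi)$.
\end{corollary}

\begin{proof}
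By Theorem~\ref{thm:gamma}, $\chi=\chi_T$ for some $T$ in a class $c\in\cC$. Choose a
nonzero homogeneous $v\in K_c(\chi)$. An irreducible quotient $M$ of $Uv$ has
$M(\chi)\neq0$.

The functor $V\mapsto V(\chi)$ is exact on modules which are locally finite over
$\Gamma$. Finitely many non-isomorphic irreducible subquotients of a module occur as
layers of a common finite filtration. So Lemma~\ref{lem:class} gives
$\sum_{c(M)=c}\dim M(\chi)\leq\dim V_c(\chi)=\nu_c(\chi)$. Now sum over $c\in\cC$.
\end{proof}

\subsection{Counting tableaux}
Because of cancellations in $X_k/Y_k$, a character does not determine the rows of a
tableau, even up to order. We control this by a weighted count.

\begin{proposition}\label{prop:count}
If $\chi\in\hat\Gamma$ has atypicality $r$, then $\nu(\chi)\leq2^{mn-r}Q$.
\end{proposition}

\begin{proof}
Fix lists $z_k$ and $w_k$ of the zeros and the poles of $\chi(B_k(u))$, with
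multiplicities. Let $r_k=p_k-|z_k|=q_k-|w_k|$. If $\chi_T=\chi$, then row $k$ of $T$
is, up to order, $(\pi,z_k|\pi,w_k)$ for a multiset $\pi$ of size $r_k$. Let
$f_k(\pi)$ be the number of ways to complete a fixed ordering of this row by rows
$1,\dots,k-1$, subject to \eqref{tab} and to $X_j/Y_j=\chi(B_j)$. This number does not
depend on the ordering. Let $s(\pi)$ be the product of the factorials of the
multiplicities in $\pi$, and put
\[
\mu_k=\sum_\pi\frac{f_k(\pi)}{s(\pi)}=\frac1{r_k!}\sum_{a\in\CC^{r_k}}f_k(a),
\qquad\mu_0=1 .
\]

Suppose that step $k$ is odd. A completion of the row $(a,z_k|a,w_k)$ is obtained as
follows. First choose $\theta\in\{0,1\}^{p_k}$. This gives $x_{k-1}=(a,z_k)-\theta$,
which must be an ordering of $(\pi',z_{k-1})$ for some $\pi'$. Next choose an ordering
$y_{k-1}$ of $(\pi',w_{k-1})$, in at most $q_{k-1}!/s(\pi')$ ways. Finally complete
row $k-1$, in $f_{k-1}(\pi')$ ways. Given $\theta$ and $\pi'$, the multiset of the
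first $r_k$ entries of $x_{k-1}$ is determined, so there are at most $r_k!$
possibilities for $a$. Therefore
\[
\mu_k\leq2^{p_k}\,q_{k-1}!\,\mu_{k-1}.
\]
In the same way, $\mu_k\leq2^{q_k}\,p_{k-1}!\,\mu_{k-1}$ if step $k$ is even.

Now consider the last step, and suppose that it is odd. By Lemma~\ref{lem:res}, a
class $c\in\cC$ with $\nu_c(\chi)\neq0$ is determined by the multiset $\pi$ in its
top row. We may assume that this row is $(a,z_\ell|a,w_\ell)$ for one ordering $a$ of
$\pi$. For a reduced tableau there are $2^{p_\ell-r}$ choices of $\theta$, and the
first $r$ entries of $x_{\ell-1}$ are $a$. So $\theta$ and $\pi'$ determine $\pi$, and
\[
\nu(\chi)\leq2^{p_\ell-r}\,q_{\ell-1}!\,\mu_{\ell-1}.
\]
If the last step is even, the same holds with $p$ and $q$ exchanged. Multiply these
inequalities. The factorials give $Q$, and the exponents of $2$ add up to $mn-r$.
\end{proof}

Corollary~\ref{cor:fiber} and Proposition~\ref{prop:count} prove
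Theorem~\ref{main}(ii).

\section{Irreducibility of separated modules}

The following lemma is a form of the irreducibility theorem of \cite{EMV,FGRZ1}. We
include a short proof.

\begin{lemma}\label{lem:sep}
If $c\in\cC$ is separated and $S\in c$, then $N_S$ is irreducible.
\end{lemma}

\begin{proof}
For the arrays $\tilde S$ in the proof of Proposition~\ref{prop:spec}, the products in
Lemma~\ref{lem:even}(a) are units of $R$. Hence $(U_0\otimes R)[\tilde S]$ does not
depend on $S\in c$, and all $N_S$, $S\in c$, are isomorphic. Choose $S_0\in c$ in which
congruent entries of each lower family are equal. Then $n_c(\chi^0_{S_0})=1$, so
$N_{S_0}(\chi^0_{S_0})$ is spanned by the generator. By
Proposition~\ref{prop:spec}(b), an irreducible subquotient of $N_{S_0}$ has an
eigenvector with character $\chi^0_S$ for some $S\in c$. So it is a quotient of
$N_S\simeq N_{S_0}$, and it contains the character $\chi^0_{S_0}$. Thus every nonzero
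submodule of $N_{S_0}$ contains the generator.
\end{proof}

The next theorem holds for all top rows. It is analogous to the description of the
irreducible modules over the principal $W$-algebra of $\gl(m|n)$ in \cite{BBG}. The
proof compares two different flags.

\begin{theorem}\label{thm:sep}
If $c\in\cC$ is separated, then $V_c$ is irreducible. It is the only irreducible
Gelfand-Tsetlin module $M$ with $c(M)=c$, and $\dim V_c(\chi)=\nu_c(\chi)$ for every
flag and every $\chi\in\hat\Gamma$.
\end{theorem}

\begin{proof}
Let $M$ be an irreducible subquotient of $V_c$, and put $c'=c(M)$. Since $M$ and $V_c$
have the same central character, the top rows of $c$ and $c'$ are, up to order,
\[
(\pi,z|\pi,w)\qquad\text{and}\qquad(\pi',z|\pi',w),
\]
where the multisets $z$ and $w$ are disjoint. We claim that $\pi'=\pi$. We regard
multisets as divisors on $\CC$, and let $\tau$ be the translation of divisors by $-1$.
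Let $\Xi$ be the union of the cosets of $\ZZ$ which meet $\pi$.

Choose any flag. By \eqref{topweight}, $M$ contains the character of a tableau
$T'\in c'$ with all $\theta_{ki}=0$. By Proposition~\ref{prop:spec}(a),
$\chi_{T'}=\chi_T$ for a reduced $T\in c$. By Lemma~\ref{lem:res}, the corresponding
families of $T$ and $T'$ have the same residues. In particular, $\pi'$ is supported in
$\Xi$. Since $c$ is separated, the $(m-1)$-th $x$-family and the $(n-1)$-th $y$-family
of both tableaux avoid $\Xi$.

Take first a flag whose last step is odd. For both $T$ and $T'$, the divisor of
$X_{\ell-1}/Y_{\ell-1}$ agrees on $\Xi$ with $x_{\ell-1}$. For $T'$ this row is
$\pi'+z$. For $T$ it is obtained from $\pi+z$ by subtracting $1$ from some entries of
$z$, because $T$ is reduced. Hence
\[
\pi'-\pi=(\tau-1)\alpha\qquad\text{for some }0\leq\alpha\leq z .
\]
Now take a flag whose last step is even. Comparing the poles in the same way gives
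$\pi'-\pi=(\tau-1)\alpha'$ with $0\leq\alpha'\leq w$. The map $\tau-1$ is injective on
divisors with finite support, so $\alpha=\alpha'$. As $z$ and $w$ are disjoint,
$\alpha=0$. This proves the claim.

It follows that $d$ has the same eigenvalue on the tops of $M$ and $V_c$. Every nonzero
submodule of $V_c$ has an irreducible subquotient, so it meets the top of $V_c$. The
top is irreducible by Lemma~\ref{lem:sep} and generates $V_c$. Thus $V_c$ is
irreducible. The other assertions follow from Lemma~\ref{lem:class} and
Proposition~\ref{prop:spec}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
If $\chi$ is separated, then every $c\in\cC$ with $\nu_c(\chi)\neq0$ is separated. The
corresponding modules $V_c$ are irreducible, and they are pairwise non-isomorphic since
$c(V_c)=c$. They contribute $\nu(\chi)$ to the sum, and Corollary~\ref{cor:fiber} gives
equality.
\end{proof}

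\begin{example}
For the flag $\gl(1|0)\subset\gl(1|1)\subset\gl(1|2)$ take $a,b\notin\ZZ$. The tableaux
with rows
\[
(0|\,),\ (0|0),\ (1|a,b)\qquad\text{and}\qquad(0|\,),\ (1|1),\ (1|a,b)
\]
lie in one class and define the same separated character $\chi$. Here $\nu(\chi)=2$. So
$\chi$ occurs in exactly one irreducible module, with multiplicity $2$, although $Q=1$.
\end{example}

\begin{example}
For the standard flag in $\gl(2|1)$ take $a\notin\ZZ$. The reduced tableaux with rows
\[
(a|\,),\ (1,0|\,),\ (1,1|1)\qquad\text{and}\qquad(a|\,),\ (0,1|\,),\ (0,1|0)
\]
define the same separated character, of atypicality $1$, and their classes are not
conjugate. So this character occurs in exactly $2=2^{mn-r}Q$ irreducible modules.
\end{example}

\section{Optimality of the bounds}

\subsection{Proof of Theorem~\ref{main}(iv)}
Choose a class $c$ with $x_\ell=(0,\dots,0)$ in which each family lies in a single coset
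of $\ZZ$, and different families lie in different cosets. It is separated and has
atypicality $0$, and we may assume that $c\in\cC$. Then $V_c=K_c$ is irreducible. For the
standard flag each lower string is a single entry. Fix distinct values for the entries of
each lower family. They can be ordered in $Q$ ways. After that, a tableau in $c$ is
determined by the $m\times n$ matrix of the $\theta_{ki}$, and its character depends only
on the multisets $x_m,\dots,x_{\ell-1}$.

Put $b=\lceil\sqrt m\,\rceil$. Starting from the top, cut the $n$ odd steps into groups of
$b$ consecutive steps, leaving a remainder of fewer than $b$ steps. Consider the matrices
in which, for each $i$, exactly $\lfloor b/2\rfloor$ of the $\theta_{ki}$ in each full
group are equal to $1$. Since $\binom b{\lfloor b/2\rfloor}\geq2^b/(b+1)$, there are at
least $2^{mn}(b+1)^{-mn/b}$ of them. For these matrices the entries of $x_k$, $k\geq m$,
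lie in a set of $b+1$ consecutive integers which depends only on $k$. So at most
$(m+1)^{bn}$ sequences of multisets occur. By the pigeonhole principle, some $\chi$ has
\[
\dim V_c(\chi)\geq2^{mn}(b+1)^{-mn/b}(m+1)^{-bn}\,Q\geq2^{mn}(m+1)^{-2bn}\,Q,
\]
because $m/b\leq b\leq m$. \qed

\subsection{Proof of Theorem~\ref{main2}}
Let $\chi_0=\chi^0_S$, and let $\kappa$ be the top row of $S$. Let $\rho\leq Q$ be the
number of distinct rearrangements of the lower families of $S$ which preserve the residue
in each position. Let $c\in\cC$ have top row $\lambda$. By
Proposition~\ref{prop:spec}(b),
\[
\dim K_c(\chi_0)=a(\lambda,\kappa)\,\rho
\]
if the lower residues of $c$ and $S$ are $W$-conjugate, and $K_c(\chi_0)=0$ otherwise.
There is one class of the first kind for each orbit of $\lambda$. By
Lemma~\ref{lem:class}, every $M$ is a subquotient of $K_{c(M)}$. Arguing as in
Corollary~\ref{cor:fiber}, we get
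\[
\max_M\dim M(\chi_0)\leq\rho\max_\lambda a(\lambda,\kappa),\qquad
\sum_M\dim M(\chi_0)\leq\rho\sum_{\lambda\in\CC^{m+n}/(S_m\times S_n)}a(\lambda,\kappa).
\]
This proves the two bounds.

To attain either of them, choose $\kappa$ at which the corresponding maximum is reached.
Adding one constant to the last $n$ entries of $\lambda$ and $\kappa$ does not change
$a(\lambda,\kappa)$. So we may assume that none of the first $m$ entries of $\kappa$ is
congruent to one of the last $n$. Complete $\kappa$ to an even tableau $S$ in which each
lower family consists of distinct elements of one coset of $\ZZ$, using a new coset for
each family. Then $\rho=Q$, and every $c$ with $K_c(\chi_0)\neq0$ is separated of
atypicality $0$. By Theorem~\ref{thm:sep}, these modules $K_c$ are irreducible and
pairwise non-isomorphic. So both displayed inequalities are equalities.

It remains to estimate the constants. Clearly $a_{m,n}\leq2^{mn}$. There are at most
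$\binom{m+n}m$ multisets of row sums, and at most as many multisets of column sums. Taking
$\lambda=0$ gives the lower bound for $a_{m,n}$. The sum defining $b_{m,n}$ is at most the
number of pairs $(\theta,\kappa')$ with $\kappa'\in(S_m\times S_n)\kappa$, so
$b_{m,n}\leq2^{mn}m!\,n!$. If the entries of $\kappa$ are pairwise incongruent, then
$a(\lambda,\kappa)$ is the number of $\theta$ for which $\kappa+\sigma(\theta)$ lies in the
orbit of $\lambda$. The sum is then equal to $2^{mn}$. \qed

\end{document}
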